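\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[A short proof of wave breaking]{A short proof of wave breaking in the Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{wave breaking; Whitham equation; monotonicity formula}
\subjclass[2020]{35B44, 35Q53, 35S10, 76B15}

\begin{document}

\begin{abstract}
We give a short proof of Hur's theorem that steep solutions of the Whitham equation break, including the bound on the amplitude and the estimate of the breaking time. It rests on one linear differential inequality for a measure of steepness, which every nonzero smooth solution obeys. It uses no characteristics, no continuity argument, and no estimate of the Whitham kernel.
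\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A wave is said to {\em break} if its slope becomes infinite in finite time while its height stays bounded. The shallow water equations, which have no dispersion, exhibit breaking. The Korteweg-de Vries equation, which exaggerates the dispersion of short waves, does not. Whitham~\cite{Whitham1967,Whitham} proposed to keep the nonlinearity of these models and to use the exact phase speed of water waves,
\[
c_{\rm ww}(\xi)=\sqrt{\frac{\tanh\xi}{\xi}}.
\]
In normalized variables, the {\em Whitham equation} reads
\begin{equation}\label{E:whitham}
\partial_tu+Lu+u\partial_xu=0,\qquad\text{where}\quad \widehat{Lf}(\xi)=i\xi c_{\rm ww}(\xi)\widehat f(\xi).
\end{equation}
Here $u=u(x,t)$ is real valued, $x\in\R$, and $t\geq0$. Equivalently, $Lf=K*f'$, where $\widehat K=c_{\rm ww}$. Our conventions are $\widehat f(\xi)=\int f(x)e^{-ix\xi}\,dx$ and $\|f\|_{H^s}^2=\frac1{2\pi}\int(1+\xi^2)^s|\widehat f(\xi)|^2\,d\xi$. Whitham conjectured that some solutions of \eqref{E:whitham} break.

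For bounded kernels, Seliger~\cite{Seliger} derived breaking from differential inequalities for the extreme values of the slope, and Constantin and Escher~\cite{CE} justified his reasoning. But $K$ is unbounded. Naumkin and Shishmar\"ev~\cite{NS} and Hur and Tao~\cite{HT} studied certain singular kernels, and Hur~\cite[Theorem~1.1]{Hur} settled the conjecture. Our purpose is to give a simpler proof of her theorem, in the following form.

\begin{theorem}[Hur's wave breaking theorem]\label{thm:whitham}
Let $0<\epsilon\leq1/6$. Suppose that $u_0\in H^\infty(\R)$ and
\begin{equation}\label{A:steep}
\epsilon^2\big(\inf_{x\in\R}u_0'(x)\big)^2>1+\|u_0\|_{H^3}.
\end{equation}
Then the solution of \eqref{E:whitham} with $u(\cdot,0)=u_0$ has a finite lifespan $T$, and
\begin{equation}\label{E:breaking}
\sup_{0\leq t<T}\|u(\cdot,t)\|_{L^\infty}<\infty,\qquad
\lim_{t\to T-}\,\inf_{x\in\R}\partial_xu(x,t)=-\infty.
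\end{equation}
The lifespan obeys
\begin{equation}\label{E:T}
\frac{1}{1+\epsilon}\,\frac{1}{|\inf_{x\in\R}u_0'(x)|}<T<\frac{1}{(1-\epsilon)^2}\,\frac{1}{|\inf_{x\in\R}u_0'(x)|}.
\end{equation}
\end{theorem}

In \cite{Hur}, $\epsilon$ is sufficiently small, and $u_0$ satisfies in addition Gevrey bounds, which we do not need. The physical parameters are restored at the end of Section~\ref{sec:whitham}.

We deduce Theorem~\ref{thm:whitham} from a criterion in terms of the {\em steepness} of a nonzero function $f\in H^\infty(\R)$, defined as
\begin{equation}\label{def:S}
S[f]=\frac{(\inf_{x\in\R}f'(x))^2}{\|f'\|_{L^\infty}^{2/3}\|f'''\|_{L^2}^{1/3}+\|f\|_{L^2}}.
\end{equation}

\begin{theorem}[Steepness criterion]\label{thm:S}
Suppose that $u_0\in H^\infty(\R)$ is nonzero and $S[u_0]\geq16$, and let $\delta=1/S[u_0]$. Then the solution of \eqref{E:whitham} with $u(\cdot,0)=u_0$ has a finite lifespan $T$, \eqref{E:breaking} holds, and
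\begin{equation}\label{E:rate}
\frac{1}{1+\delta}\leq (T-t)\,\big|\inf_{x\in\R}\partial_xu(x,t)\big|\leq\frac{1}{1-\delta}\qquad\text{for any $t\in[0,T)$}.
\end{equation}
\end{theorem}

Since $S[\lambda f]=\lambda S[f]$ for $\lambda>0$, this applies to all large multiples of a given profile.

The proof in \cite{Hur} controls derivatives of all orders along the characteristics, and it has been simplified twice. Saut and Wang~\cite{SW} replaced the infinite hierarchy by the energy identity for $\partial_x^3u$ and a Gagliardo-Nirenberg inequality. They retained the estimates of $K$ and $K'$, the analysis of the characteristics where the slope is nearly minimal, and two nested continuity arguments. Botelho, Nguyen, and Roy~\cite{BNR}, whose work is the closest to ours, gave a more direct proof that the slope blows up, for a class of perturbed Burgers equations. They also work along characteristics, with a Gagliardo-Nirenberg inequality and estimates of $K$ and $K'$. Two nested stopping times serve to keep the minimal slope large compared with $\|\partial_xu\|_{L^\infty}$ and, separately, with powers of the energies. Their notion of breaking does not include a bound on the amplitude.

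We borrow from these works. Following the extreme slopes is the idea of \cite{Seliger,CE}. Balancing $\|\partial_x^3u\|_{L^2}$ against $\|\partial_xu\|_{L^\infty}$ is the idea of \cite{SW}. The growth rates of the slope and the energy are compared in \cite{BNR}, and the hypothesis there for \eqref{E:whitham} is that the quotient \eqref{def:S}, without the term $\|f\|_{L^2}$, is large at $t=0$. Separating the homogeneous part of $c_{\rm ww}$ is a familiar device; see \cite{EW}, for instance.

The simplification comes from two observations. The first is that $S(t)=S[u(\cdot,t)]$ satisfies a {\em linear} differential inequality,
\begin{equation}\label{E:key}
\frac{dS}{dt}\geq\frac16\big|\inf_{x\in\R}\partial_xu(x,t)\big|\,(S-16),
\end{equation}
for {\em every} nonzero solution, steep or not. No bound has to be assumed and then recovered, so the continuity arguments and stopping times disappear. The second is that $Lf$ is needed only where $f'=0$. At such a point, Taylor's formula gives the required bound directly. That one bound replaces the kernel estimates and the Gagliardo-Nirenberg inequality, and it controls both the slope and the amplitude.

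We treat only the Whitham equation. The companion result \cite[Theorem~1.2]{Hur} on fractional dispersion is not reproved here. For a detailed description of the singularity for suitably prepared data, see Oh and Pasqualotto~\cite{OP}.

\section{Proof of Theorem \ref{thm:S}}\label{sec:S}

As in \cite{Hur,SW,BNR}, we start from the standard local theory. For $u_0\in H^\infty(\R)$, there is a unique maximal solution $u\in C^1([0,T);H^\infty(\R))$ of \eqref{E:whitham} with $u(\cdot,0)=u_0$, where $0<T\leq\infty$, and
\begin{equation}\label{E:alternative}
\text{if $T<\infty$ then}\quad\sup_{0\leq t<T}\|u(\cdot,t)\|_{H^3}=\infty.
\end{equation}
See \cite{Kato} for the method and \cite{EEP} for its application to \eqref{E:whitham}. The operator $L$ is skew-symmetric and commutes with $\partial_x$, so it drops out of all energy identities. In particular, $\|u(\cdot,t)\|_{L^2}=\|u_0\|_{L^2}$.

We need just one further fact about $L$.

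\begin{lemma}\label{lem:L}
If $f\in H^\infty(\R)$ and $f'(x)=0$ at some $x\in\R$, then
\[
|(Lf)(x)|\leq\|f\|_{L^\infty}^{2/3}\|f''\|_{L^2}^{1/3}+\|f\|_{H^{-1}}.
\]
\end{lemma}

The proof is a short calculation, given in Appendix~\ref{app:L}. The next lemma is a version of \cite[Theorem~2.1]{CE}.

\begin{lemma}\label{lem:max}
Let $f\in C^1([0,T);H^\infty(\R))$, and let $F(t)$ be either $\sup_xf(x,t)$ or $\sup_x|f(x,t)|$. Suppose that $F>0$. Then $F$ is locally Lipschitz, and for almost every $t$ there are $x\in\R$ and $\sigma=\pm1$, with $\sigma=1$ in the former case, such that
\[
F(t)=\sigma f(x,t),\qquad \partial_xf(x,t)=0,\qquad F'(t)=\sigma\partial_tf(x,t).
\]
\end{lemma}

\begin{proof}
Since $|F(t)-F(s)|\leq\|f(\cdot,t)-f(\cdot,s)\|_{L^\infty}$, the function $F$ is locally Lipschitz, hence differentiable almost everywhere. Let $t>0$ be a point of differentiability. Since $f(\cdot,t)$ vanishes at infinity, $F(t)=\sigma f(x,t)$ at some critical point $x$. The function $s\mapsto F(s)-\sigma f(x,s)$ is nonnegative and vanishes at $s=t$, so its derivative vanishes there.
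\end{proof}

Let $u_0$ be any nonzero function in $H^\infty(\R)$. We write $w=\partial_xu$ and
\[
m(t)=-\inf_{x\in\R}w(x,t),\qquad M(t)=\|w(\cdot,t)\|_{L^\infty},\qquad E(t)=\|\partial_x^3u(\cdot,t)\|_{L^2},
\]
so that
\[
S=\frac{m^2}{G},\qquad\text{where}\quad G=M^{2/3}E^{1/3}+\|u_0\|_{L^2}.
\]
Since $u(\cdot,t)$ is nonzero and vanishes at infinity, $0<m\leq M$ and $E>0$. All these functions are therefore positive and locally Lipschitz on $[0,T)$. Inequalities for their derivatives hold almost everywhere, and they may be integrated.

\subsection*{Proof of \eqref{E:key}}
Differentiating \eqref{E:whitham} gives $\partial_tw+Lw+u\partial_xw+w^2=0$. Since $\|w\|_{H^{-1}}\leq\|u\|_{L^2}=\|u_0\|_{L^2}$, Lemma~\ref{lem:L} shows that
\begin{equation}\label{E:critical}
|\partial_tw+w^2|\leq G\qquad\text{wherever $\partial_xw=0$}.
\end{equation}
Lemma~\ref{lem:max}, applied to $m=\sup_x(-w)$, then gives
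\begin{equation}\label{I:m}
|m'-m^2|\leq G=\frac{m^2}{S}.
\end{equation}
Next we apply Lemma~\ref{lem:max} and \eqref{E:critical} to $M=\sup_x|w|$. If $\sigma=1$ then $M'\leq-M^2+G$. If $\sigma=-1$ then $M=m$ at that time, and $M'\leq m^2+G$. In either case $M'\leq mM+G$. Since $M\geq m$, it follows that
\begin{equation}\label{I:M}
\frac{M'}{M}\leq m+\frac Gm=\Big(1+\frac1S\Big)m.
\end{equation}
Lastly, we differentiate \eqref{E:whitham} three times, multiply by $\partial_x^3u$, and integrate by parts:
\[
EE'=-\int_\R\big(u\,\partial_x^4u+4w\,\partial_x^3u+3(\partial_x^2u)^2\big)\partial_x^3u~dx
=-\frac72\int_\R w\,(\partial_x^3u)^2~dx.
\]
Since $-w\leq m$, it follows that
\begin{equation}\label{I:E}
\frac{E'}{E}\leq\frac72m.
\end{equation}

By \eqref{I:M} and \eqref{I:E},
\[
G'=\Big(\frac23\frac{M'}{M}+\frac13\frac{E'}{E}\Big)M^{2/3}E^{1/3}\leq\Big(\frac{11}{6}+\frac{2}{3S}\Big)mG.
\]
The point is that $11/6<2$. Indeed, together with \eqref{I:m}, this gives
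\[
S'=\Big(2\frac{m'}{m}-\frac{G'}{G}\Big)S\geq\Big(2-\frac2S-\frac{11}{6}-\frac{2}{3S}\Big)mS=\frac m6(S-16),
\]
which is \eqref{E:key}.

\subsection*{Proof that the slope blows up, and of \eqref{E:rate}}
From now on $S(0)=1/\delta\geq16$. By \eqref{E:key}, the function $(S(t)-16)\exp(-\frac16\int_0^tm)$ is nondecreasing. It is nonnegative at $t=0$, whence $S(t)\geq S(0)$ for any $t\in[0,T)$. Dividing \eqref{I:m} by $m^2$, we obtain
\begin{equation}\label{I:1/m}
1-\delta\leq-\Big(\frac1m\Big)'\leq1+\delta.
\end{equation}
Thus $m$ is increasing, and $T<\infty$ because $1/m$ remains positive. Moreover, \eqref{I:1/m} and \eqref{I:E} give $4m'/m\geq\frac{15}{4}m\geq E'/E$, so that
\begin{equation}\label{I:Em}
E(t)\leq Cm^4(t)\qquad\text{for any $t\in[0,T)$}.
\end{equation}
Here and below, $C$ denotes constants which depend only on $u_0$. By \eqref{E:alternative} and the conservation of the $L^2$ norm, $E$ is unbounded. Hence so is the increasing function $m$; that is, $m(t)\to\infty$ as $t\to T-$. Integrating \eqref{I:1/m} over $(t,T)$ now gives
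\[
(1-\delta)(T-t)\leq\frac1{m(t)}\leq(1+\delta)(T-t),
\]
which is \eqref{E:rate}.

\subsection*{Proof that the amplitude is bounded}
Let $U(t)=\|u(\cdot,t)\|_{L^\infty}$. Since $\partial_tu=-Lu$ wherever $\partial_xu=0$, Lemmas~\ref{lem:L} and~\ref{lem:max} give
\[
U'\leq U^{2/3}\|\partial_x^2u\|_{L^2}^{1/3}+\|u_0\|_{L^2}.
\]
By Plancherel's theorem and H\"older's inequality, followed by \eqref{I:Em} and \eqref{E:rate},
\[
\|\partial_x^2u\|_{L^2}\leq\|u_0\|_{L^2}^{1/3}E^{2/3}\leq C(T-t)^{-8/3}.
\]
Therefore $U'\leq C(T-t)^{-8/9}(1+U)$. Since $(T-t)^{-8/9}$ is integrable over $(0,T)$, the function $\log(1+U)$ is bounded. This establishes \eqref{E:breaking} and the theorem. \qed

\section{Proof of Theorem \ref{thm:whitham}}\label{sec:whitham}

Each of $\|u_0\|_{L^2}$, $\|u_0'''\|_{L^2}$, and $\|u_0'\|_{L^\infty}\leq\|u_0'\|_{L^2}^{1/2}\|u_0''\|_{L^2}^{1/2}$ is at most $\|u_0\|_{H^3}$. Hence \eqref{A:steep} and $\epsilon\leq1/6$ imply that
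\[
\delta=\frac1{S[u_0]}\leq\frac{2\|u_0\|_{H^3}}{m^2(0)}<2\epsilon^2<\min\Big(\frac1{16},\epsilon\Big).
\]
Theorem~\ref{thm:S} gives $T<\infty$ and \eqref{E:breaking}. At $t=0$, \eqref{E:rate} gives
\[
\frac1{1+\epsilon}<\frac1{1+\delta}\leq Tm(0)\leq\frac1{1-\delta}<\frac1{(1-\epsilon)^2},
\]
which is \eqref{E:T}. \qed

\begin{remark*}\rm
The equation in \cite{Hur} is written with the nonlinearity $\frac32au\partial_xu$ and the phase speed $c_{\rm ww}(\sqrt b\,\xi)$, where $a,b>0$, and \eqref{E:T} corresponds to the normalization $\frac32a=1$. If $u$ solves that equation then $v(x,t)=\frac32a\,u(\sqrt b\,x,\sqrt b\,t)$ solves \eqref{E:whitham}, and
\[
S[v(\cdot,0)]\geq\tfrac32a\min(b^{1/4},b^{5/4})\,S[u_0].
\]
Under \eqref{A:steep}, the right side exceeds $\max(16,1/\epsilon)$ once $\epsilon$ is small in terms of $a$ and $b$ alone. For such $\epsilon$, Theorem~\ref{thm:whitham} therefore holds with $\frac32aT$ in place of $T$ in \eqref{E:T}.
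\end{remark*}

\appendix

\section{Proof of Lemma \ref{lem:L}}\label{app:L}

We may assume that $f\neq0$. Write the symbol of $L$ as $i\sgn(\xi)(|\xi|^{1/2}-r(\xi))$, where
\[
0\leq r(\xi)=|\xi|^{1/2}\big(1-\sqrt{\tanh|\xi|}\big)\leq|\xi|^{1/2}(1-\tanh|\xi|)\leq2|\xi|^{1/2}e^{-2|\xi|}.
\]
The classical integral $\int_0^\infty y^{-3/2}\sin(\xi y)~dy=\sqrt{2\pi}\sgn(\xi)|\xi|^{1/2}$ converges absolutely. Fourier inversion and Fubini's theorem then give
\begin{equation}\label{E:split}
(Lf)(x)=\frac1{\sqrt{8\pi}}\int_0^\infty\frac{f(x+y)-f(x-y)}{y^{3/2}}~dy
-\frac{i}{2\pi}\int_\R\sgn(\xi)r(\xi)\widehat f(\xi)e^{ix\xi}~d\xi.
\end{equation}
By the Cauchy-Schwarz inequality, the second term is at most $\|f\|_{H^{-1}}$ in modulus, because
\[
\int_\R(1+\xi^2)r^2(\xi)~d\xi\leq8\int_0^\infty(\xi+\xi^3)e^{-4\xi}~d\xi=\frac{11}{16}<2\pi.
\]
For the first term we use $f'(x)=0$. By Taylor's formula and the Cauchy-Schwarz inequality,
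\[
|f(x+y)-f(x-y)|\leq\int_{-y}^y(y-|z|)|f''(x+z)|~dz\leq y^{3/2}\|f''\|_{L^2}.
\]
We use this for $y<h=(\|f\|_{L^\infty}/\|f''\|_{L^2})^{2/3}$, and the bound $2\|f\|_{L^\infty}$ for $y>h$. The first integral in \eqref{E:split} is then at most
\[
h\|f''\|_{L^2}+4h^{-1/2}\|f\|_{L^\infty}=5\|f\|_{L^\infty}^{2/3}\|f''\|_{L^2}^{1/3}
\]
in modulus. Since $5<\sqrt{8\pi}$, the lemma follows. \qed

\end{document}
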